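\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stand}{Stand}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
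\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Inclusions of standard subspaces]{On inclusions of standard subspaces whose modular groups lie in a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a unitary representation of a finite dimensional Lie group $G$. We determine all inclusions $V_1\subseteq V$ of standard subspaces whose modular groups come from one-parameter subgroups of $G$. Each of them is the composite of two half-sided modular inclusions, and its ends are joined by a monotone geodesic. It follows that the semigroup $S_V=\{g\in G: U(g)V\subseteq V\}$ equals $\exp(C_+)G_V\exp(C_-)$ for two explicit cones $C_\pm$, with no assumption on the generator of the modular group or on the modular conjugation. We also classify the Lie algebras generated by the two modular groups, and we prove the corresponding results for von Neumann algebras.
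\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{standard subspace} of a complex Hilbert space $\cH$ is a closed real subspace $V$ for which the sum $V+iV$ is direct and dense. It is encoded by its modular operator $\Delta_V$ and its modular conjugation $J_V$ through $V=\mathrm{Fix}(J_V\Delta_V^{1/2})$ (\cite{Lo08}). This paper concerns the inclusion order on the set $\Stand(\cH)$ of these subspaces.

The interest in this order comes from operator algebras. A von Neumann algebra $\cM$ with a cyclic separating vector $\Omega$ has the same modular objects as the standard subspace $V_\cM=\overline{\cM_{\rm sa}\Omega}$, and smaller algebras have smaller subspaces. The best understood inclusions $V_1\subseteq V$ are the \emph{half-sided modular} ones, for which $\Delta_V^{it}V_1\subseteq V_1$ holds on one of the half-lines $\pm t\geq0$. By the theorems of Borchers and Wiesbrock, they come from representations of the affine group of the line with a semibounded translation generator (\cite{Bo92,Wi93,AZ05}; see \cite{ANS26,Lo26} for recent proofs). General inclusions are far more varied (\cite{LW11,CL25}).

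In \cite{Ne17}, Neeb proposed to study the order along orbits of a finite dimensional Lie group $G$. Suppose that $U$ is a representation of $G$ with $\Delta_V^{-it/2\pi}=U(\exp th)$ for some $h\in\g$. The order on $U(G)V$ is then given by the semigroup
\[ S_V:=\{g\in G: U(g)V\subseteq V\}, \]
whose unit group is the stabilizer $G_V$. He identified $S_V$ for positive energy representations of the conformal group of a simple euclidean Jordan algebra, with $h$ generating the dilations (\cite[Thm.~3.13]{Ne17}), and asked for a description in general (\cite[Problem~4.1]{Ne17}).

Three later results are closest to ours. For antiunitary representations and arbitrary $h$, the Lie wedge of $S_V$ is computed in \cite{Ne21}. It is the sum of the Lie algebra of $G_V$ and two cones $C_\pm$, recalled in Definition~\ref{def:cones}. In \cite{Ne22} it is shown that
\begin{equation}\label{eq:main}
S_V=\exp(C_+)\,G_V\exp(C_-)=G_V\exp(C_++C_-),
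\end{equation}
provided that $\ad h$ defines a $3$-grading of $\g$ and $J_V$ implements $e^{\pi i\ad h}$. Finally, the Euler Element Theorem of Morinelli and Neeb \cite{MN24} derives these two hypotheses from a regularity condition, which holds for instance if $S_V$ has interior points. For general $h$, these results do not determine $S_V$ away from the identity.

We prove \eqref{eq:main} without these hypotheses. More generally, we describe every inclusion $V_1\subseteq V$ for which both modular groups come from one-parameter subgroups of $G$. The two subspaces are not assumed to lie in one orbit, and the modular conjugations are not assumed to normalize $U(G)$.

The idea is to replace $\g$ by the subalgebra $\fl$ generated by the two modular generators. In Section~\ref{sec:1} we show that both conjugations normalize $\fl$. Together with the modular groups, they produce so many endomorphisms of $V$ that regularity holds automatically with respect to $\fl$. Therefore $\fl$ is $3$-graded, whatever $\g$ is.

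Section~\ref{sec:2} contains the main result (Theorem~\ref{thm:fact}):
\[ V_1\subseteq V\quad\Longleftrightarrow\quad V_1=U(\exp u\exp v)V\ \text{ for a unique pair }(u,v)\in C_+\times C_-. \]
In particular, the inclusion is the composite of two half-sided modular ones. We deduce that $\fl$ is the direct sum of finitely many copies of $\fsl_2(\R)$ and a subalgebra of the Poincar\'e algebra of two-dimensional Minkowski space, and that $V$ and $V_1$ lie on a monotone geodesic (Theorems~\ref{thm:class} and~\ref{thm:geo}). Formula \eqref{eq:main} and the answer to Neeb's problem follow (Corollaries~\ref{cor:sv} and~\ref{cor:bgl}).

In Section~\ref{sec:3} we lift the factorization to von Neumann algebras. This gives the analogue of \eqref{eq:main} for the semigroup $S_\cM$ of group elements acting by endomorphisms of $\cM$, the object that motivated \cite{Ne21}. Section~\ref{sec:4} shows that finite dimensionality is needed and lists what remains open. The purely Lie algebraic arguments are collected in an appendix.

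\section{The Lie algebra of an inclusion}\label{sec:1}

After fixing notation, we show in this section that the modular generators of two nested standard subspaces generate a $3$-graded Lie algebra.

\subsection{Modular generators}

Throughout, $G$ is a finite dimensional Lie group, not necessarily connected, and $(U,\cH)$ is a continuous unitary representation with discrete kernel. The last condition can always be arranged by passing to $G/\ker U$. Scalar products are antilinear in the first argument.

For $a\in\g$ we write $U(\exp ta)=e^{itP_a}$. The space $\cH^\infty$ of smooth vectors is a core for each $P_a$. It carries the derived representation $\dd U(a)=iP_a|_{\cH^\infty}$, which we extend linearly to $\g_\C$. The \emph{positive cone}
\[ C_U:=\{a\in\g:P_a\geq0\} \]
is closed, convex, pointed and $\Ad(G)$-invariant. We put $\g_n(h):=\ker(\ad h-n)$.

For a unitary or antiunitary operator $R$, we write $\sigma_R(a)=b$ if
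\[ RU(\exp ta)R^{-1}=U(\exp tb)\quad\text{ for all } t\in\R. \]
The pairs $(a,b)$ with this property form the Lie algebra of the closed subgroup $\{(g,g'):RU(g)R^{-1}=U(g')\}$ of $G\times G$. As $\ker U$ is discrete, $\sigma_R$ is an injective homomorphism from a subalgebra of $\g$ into $\g$.

\begin{definition}\label{def:cones}
We write $\Stand_U(\cH)$ for the set of standard subspaces $V$ for which there is an $h\in\g$ with
\[ \Delta_V^{-it/2\pi}=U(\exp th)\quad\text{ for } t\in\R. \]
This $h$ is unique, and we call it the \emph{generator} of $V$. We associate to $V$ the closed convex cones
\[ C_\pm=C_\pm(V):=\{a\in(\pm C_U)\cap\g_{\pm1}(h):\sigma_{J_V}(a)=-a\}. \]
\end{definition}

The subspace $U(g)V$ has the generator $\Ad(g)h$. The symplectic complement $V'=J_VV$ has the generator $-h$ and the conjugation $J_V$, and $V\mapsto V'$ reverses inclusions. We also recall that $J_V$ commutes with the unitaries $\Delta_V^{it}$.

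Let $\cS:=\{z\in\C:0\leq\operatorname{Im}z\leq\pi\}$. We call an operator-valued function \emph{analytic on $\cS$} if it is strongly continuous on $\cS$ and holomorphic in the interior. Such a function is determined by its restriction to $\R$. The only deep fact about standard subspaces that we need is the following.

\begin{theorem}\label{thm:az}
{\rm(Araki--Zsid\'o)} Let $V_1,V\in\Stand(\cH)$ and $A\in B(\cH)$. Then $AV_1\subseteq V$ if and only if
\[ F_A(t):=\Delta_V^{-it/2\pi}A\Delta_{V_1}^{it/2\pi} \]
extends to an analytic function on $\cS$ with $F_A(\pi i)=J_VAJ_{V_1}$. In this case $\|F_A(z)\|\leq\|A\|$ and $F_A(t+z)=\Delta_V^{-it/2\pi}F_A(z)\Delta_{V_1}^{it/2\pi}$ for $z\in\cS$, $t\in\R$.
\end{theorem}

For $V_1=V$ this is \cite[Thm.~2.12]{AZ05}, in the form given in \cite[Thm.~3.18]{Lo08} and \cite[\S2.2]{Ne21}. The general case follows by applying it to $V\oplus V_1$ and the operator $(\xi,\xi_1)\mapsto(A\xi_1,0)$. The next lemma is the well-known converse of Borchers' Theorem.

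\begin{lemma}\label{lem:easy}
If $V\in\Stand_U(\cH)$ and $a\in C_++C_-$, then $U(\exp a)V\subseteq V$. For $a\in C_\pm$ this inclusion is half-sided modular.
\end{lemma}

\begin{proof}
For $a\in C_\pm$ and $A=U(\exp a)$, the extension required in Theorem~\ref{thm:az} is $F_A(z)=\exp(ie^{\pm z}P_a)$. Moreover,
\[ \Delta_V^{-it/2\pi}AV=U(\exp e^{\pm t}a)V\subseteq AV\quad\text{ for } \pm t\geq0. \]
For sums we use the Trotter formula in $G$ and the closedness of $V$.
\end{proof}

\subsection{Modular conjugations}

For the rest of this section we fix an inclusion $V_1\subseteq V$ in $\Stand_U(\cH)$, with generators $h_1,h$ and conjugations $J_1,J$. We write $\fl\subseteq\g$ for the subalgebra generated by $h$ and $h_1$, and $L$ for its integral subgroup. Part (i) below is a version of the Monotonicity Theorem of \cite{Ne22}.

\begin{proposition}\label{prop:conj}
The following assertions hold:
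\begin{itemize}
\item[\rm(i)] $h-h_1\in C_U$.
\item[\rm(ii)] $\sigma_J$ and $\sigma_{J_1}$ restrict to automorphisms of $\fl$, given by $e^{\pi i\ad h}$ and $e^{\pi i\ad h_1}$. In particular, $\ad h$ and $\ad h_1$ are diagonalizable on $\fl$ with integral eigenvalues.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:az} with $A=\mathbf 1$, the function $T(t):=U(\exp th)U(\exp(-th_1))$ extends analytically to $\cS$, with $\|T(z)\|\leq1$ and
\begin{equation}\label{eq:upper}
T(t+\pi i)=JT(t)J_1\quad\text{ for } t\in\R.
\end{equation}
Put $x:=h-h_1$ and $x(z):=e^{z\ad h}x\in\fl_\C$. On $\cH^\infty$ we have $T'(t)=\dd U(x(t))T(t)$. For $\eta\in\cH^\infty$, $\xi\in\cH$ and real $z$, integration gives
\begin{equation}\label{eq:int}
\la\eta,(T(z)-\mathbf 1)\xi\ra=-\int_0^z\big\la\dd U(\overline{x(w)})\eta,T(w)\xi\big\ra\,dw.
\end{equation}
Both sides are analytic on $\cS$, so \eqref{eq:int} holds for all $z\in\cS$.

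(i) For $\xi=\eta$ and $z=is$, $s\downarrow0$, the right side of \eqref{eq:int} is $-s\la\eta,P_x\eta\ra+o(s)$. The left side has non-positive real part. Hence $P_x\geq0$.

(ii) Let $b:=x(\pi i)$ and take $\xi=J_1\zeta$ with $\zeta\in\cH^\infty$. Differentiating \eqref{eq:int} along $\R+\pi i$ at the point $\pi i$ and using \eqref{eq:upper}, we find
\[ \la\eta,J\dd U(x)\zeta\ra=-\la\dd U(\bar b)\eta,J\zeta\ra. \]
The skew-adjoint generator $B$ of the group $JU(\exp tx)J$ has the core $J\cH^\infty$, and $BJ\zeta=J\dd U(x)\zeta$. Thus $B=-B^*$ extends $\dd U(\bar b)$. In particular $\dd U(\bar b)$ is skew-symmetric, which means that $\dd U(b-\bar b)=0$. So $b\in\fl$ and $B=iP_b$, that is,
\[ \sigma_J(x)=e^{\pi i\ad h}x. \]
We also have $\sigma_J(h)=h=e^{\pi i\ad h}h$. The elements of $\fl$ on which $\sigma_J$ is defined and agrees with $e^{\pi i\ad h}$ form a subalgebra, which therefore is all of $\fl$. Its image lies in $\g\cap\fl_\C=\fl$. From $J^2=\mathbf 1$ we get $e^{2\pi i\ad h}=\mathrm{id}$ on $\fl_\C$, so $\ad h$ is diagonalizable with integral eigenvalues.

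The assertions on $J_1$ and $h_1$ follow from the inclusion $V'\subseteq V_1'$, which has the same Lie algebra $\fl$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $V_2\subseteq V$ be another element of $\Stand_U(\cH)$. If its generator $h_2$ commutes with $h_1$, then $V_2=V_1$.
\end{lemma}

\begin{proof}
Let $T_1,T_2$ be the analytic functions attached above to the two inclusions, and put $k:=h_2-h_1$. Then $T_1(t)=T_2(t)e^{itP_k}$. If $\xi$ has compact spectral support for $P_k$, then $T_1(z)\xi=T_2(z)e^{izP_k}\xi$ on $\cS$. At $z=\pi i$ this reads $J_1\xi=J_{V_2}e^{-\pi P_k}\xi$. So $e^{-\pi P_k}$ is isometric on all these vectors, which forces $P_k=0$. Hence $V_1$ and $V_2$ have the same modular objects.
\end{proof}

\subsection{The $3$-grading}

Let $\Sigma$ be the semigroup generated by the unitaries
\[ U(\exp sh)U(\exp th_1)J_1J,\qquad s,t\in\R. \]
Since $J_1JV=J_1V'\subseteq J_1V_1'=V_1$, every $R\in\Sigma$ satisfies $RV\subseteq V$. By Proposition~\ref{prop:conj}, $\sigma_R$ restricts to an automorphism of $\fl$. The next lemma adapts a familiar accessibility argument from control theory (cf.~\cite{JS72}).

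\begin{lemma}\label{lem:interior}
There is an $R\in\Sigma$ such that, for every $a\in\fl$, both $U(\exp sa)R$ and $RU(\exp sa)$ lie in $\Sigma$ for all sufficiently small $|s|$.
\end{lemma}

\begin{proof}
Call a tuple $(a_1,\dots,a_k;R)$ with $k\geq0$ and $a_j\in\fl$ \emph{admissible} if
\[ U(\exp t_1a_1\cdots\exp t_ka_k)R\in\Sigma\quad\text{ for all } t_1,\dots,t_k\in\R. \]
By its span we mean the span of the $a_j$. The tuple $(h,h_1;J_1J)$ is admissible, and so is $(\,;R')$ for each $R'\in\Sigma$. Two admissible tuples $(a_1,\dots,a_k;R)$ and $(b_1,\dots,b_l;R')$ have the admissible product
\[ (a_1,\dots,a_k,\sigma_Rb_1,\dots,\sigma_Rb_l;RR'). \]

Choose an admissible tuple $(a_1,\dots,a_k;R)$ whose span $\fm$ has maximal dimension. Then $\sigma_R\fm'\subseteq\fm$ for the span $\fm'$ of every admissible tuple. The case $\fm'=\fm$ gives $\sigma_R\fm=\fm$, so $\fm$ contains every $\fm'$. In particular $h,h_1\in\fm$, and $\sigma_{R'}\fm=\fm$ for all $R'\in\Sigma$. Taking for $R'$ the operators $J_1J$, $U(\exp th)J_1J$ and $U(\exp th_1)J_1J$, we see that $\fm$ is invariant under $\ad h$ and $\ad h_1$. Hence $\fm=\fl$.

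The map $\R^k\to L$, $(t_j)\mapsto\exp t_1a_1\cdots\exp t_ka_k$, is therefore submersive at $0$, so its range contains an identity neighborhood of $L$. This proves the claim for $U(\exp sa)R$. Finally, $RU(\exp sa)=U(\exp s\sigma_Ra)R$.
\end{proof}

Lemma~\ref{lem:interior} yields the regularity condition of \cite{MN24} for the group $L$, so the next proposition could now be derived from the Euler Element Theorem. As we already know that the eigenvalues are integers, a direct proof is short.

\begin{proposition}\label{prop:grading}
The eigenvalues of $\ad h$ and $\ad h_1$ on $\fl$ lie in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
In view of the inclusion $V'\subseteq V_1'$, it suffices to treat $h$. Let $a\in\fl_n(h)$ with $|n|\geq2$, and let $\kappa$ be the sign of $n$. Choose $R$ as in Lemma~\ref{lem:interior} and $\varepsilon>0$ such that $A_s:=e^{isP_a}R$ maps $V$ into $V$ for $|s|\leq\varepsilon$. The functions $F_s(t):=U(\exp th)A_sU(\exp(-th))$ extend analytically to $\cS$ with norm at most $1$, and
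\[ F_s(t)=\exp(ise^{nt}P_a)F_0(t)\quad\text{ for } t\in\R. \]

Let $Q$ be the spectral projection of $P_a$ for a compact interval at distance $\delta>0$ from $0$. Then
\[ QF_0(z)=\exp(-ise^{nz}P_aQ)\,QF_s(z)\quad\text{ for } z\in\cS. \]
For $\theta:=\pi/(2|n|)$ and $z=t+i\theta$, the exponent equals $\kappa se^{nt}P_aQ$. With the appropriate choice of $s=\pm\varepsilon$ we obtain
\begin{equation}\label{eq:decay}
\|QF_0(t+i\theta)\|\leq\exp(-\varepsilon\delta e^{nt})\quad\text{ for } t\in\R.
\end{equation}

For unit vectors $\xi,\eta$ and $M>0$, put
\[ f(z):=\la\eta,QF_0(z)\xi\ra\quad\text{ and }\quad f_M(z):=f(z)\exp(-i\kappa Me^{\kappa z}). \]
Then $|f_M(t+iy)|=|f(t+iy)|\exp(Me^{\kappa t}\sin y)$. So $|f_M|\leq1$ on $\partial\cS$, and $f_M$ is bounded on $\R+i\theta$ by \eqref{eq:decay} and $|n|>1$. This line divides $\cS$ into two strips of width less than $\pi$, on which $|f_M(t+iy)|\leq\exp(Me^{|t|})$. By the Phragm\'en--Lindel\"of Theorem, $f_M$ is bounded on both strips, hence on $\cS$, and therefore $|f_M|\leq1$ on $\cS$.

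Letting $M\to\infty$, we find $f=0$. Thus $QR=QF_0(0)=0$, so that $Q=0$. This shows that $P_a=0$, and hence $a=0$.
\end{proof}

\section{The order on $\Stand_U(\cH)$}\label{sec:2}

We now combine Section~\ref{sec:1} with the results of the appendix. In this section, $V\in\Stand_U(\cH)$ has the generator $h$, the conjugation $J$ and the cones $C_\pm$.

\subsection{Factorization of inclusions}

\begin{theorem}\label{thm:fact}
{\rm(Factorization Theorem)} A subspace $V_1\in\Stand_U(\cH)$ is contained in $V$ if and only if
\[ V_1=U(\exp u\exp v)V\quad\text{ with }\quad u\in C_+,\ v\in C_-. \]
The pair $(u,v)$ is unique, and $h,u,v$ generate the same Lie algebra $\fl$ as $h$ and the generator $h_1$ of $V_1$. Both inclusions
\[ V_1\subseteq U(\exp u)V\subseteq V \]
are half-sided modular, for opposite half-lines.
\end{theorem}

\begin{proof}
The sufficiency of the condition and the last assertion follow from Lemma~\ref{lem:easy}.

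Assume that $V_1\subseteq V$. By Propositions~\ref{prop:conj} and~\ref{prop:grading}, we can apply Proposition~\ref{prop:pairs} to $\fl$ and the cone $C_U\cap\fl$. We obtain $u\in C_U\cap\fl_1(h)$ and $v\in(-C_U)\cap\fl_{-1}(h)$ for which $e^{\ad u}e^{\ad v}h-h_1$ is central in $\fl$. Since $\sigma_J=-\mathrm{id}$ on $\fl_{\pm1}(h)$, we have $u\in C_+$ and $v\in C_-$. Hence $V_2:=U(\exp u\exp v)V$ is contained in $V$, and its generator commutes with $h_1$. Lemma~\ref{lem:rigid} gives $V_2=V_1$. In particular $h_1=e^{\ad u}e^{\ad v}h$, so $h,u,v$ generate $\fl$.

For the uniqueness, let $(u',v')$ be a second pair. On the Lie algebra generated by $u$ and $u'$, the operator $\ad(u+u')$ is nilpotent, because it raises the $\ad h$-degree, and semisimple by Lemma~\ref{lem:bounded}. So $[u,u']=0$. For $a:=u-u'$, the equality of the generators now reads
\[ h+v'=e^{\ad a}(h+v)=h-a+v+[a,v]+\tfrac12[a,[a,v]]+\cdots. \]
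The components of degree $-1$, $0$ and $1$ give successively $v=v'$, $[a,v]=0$ and $a=0$.
\end{proof}

\begin{theorem}\label{thm:class}
For every inclusion $V_1\subseteq V$ in $\Stand_U(\cH)$, there is an $m\geq0$ with
\[ \fl\cong\fs_0\oplus\fsl_2(\R)^m, \]
where $\fs_0$ is $\{0\}$, $\R$, $\mathfrak{aff}(\R)$ or the Poincar\'e algebra $\R^{1,1}\rtimes\mathfrak{so}_{1,1}(\R)$. Each of these Lie algebras occurs for some $U$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:fact} and Propositions~\ref{prop:grading} and~\ref{prop:class}. For the second see Example~\ref{ex:sl2}.
\end{proof}

\begin{example}\label{ex:sl2}
In $\fsl_2(\R)$ we put
\[ H=\tfrac12\diag(1,-1),\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \]
Let $U_0$ be an irreducible antiunitary representation of $\mathrm{PGL}_2(\R)$ with $0\neq P_E\geq0$. Let $V_0$ be the standard subspace with generator $H$ and conjugation $U_0(\diag(-1,1))$. Its cones are the closed rays spanned by $E$ and $F$.

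Let $\mathrm{SL}_2(\R)^{m+2}$ act factorwise on the direct sum of $m+2$ copies of the representation space, and put $V=V_0^{m+2}$. For $0<\beta_1<\dots<\beta_m$ and $\varepsilon_1,\varepsilon_2\in\{0,1\}$, consider
\[ u=(E,\dots,E,\varepsilon_1E,0),\qquad v=(\beta_1F,\dots,\beta_mF,0,\varepsilon_2F). \]
The operator $\ad[u,v]$ acts on the first $m$ components of $u$ with the distinct non-zero eigenvalues $2\beta_j$. Therefore $h,u,v$ generate the sum of the first $m$ factors and an algebra $\fs_0$ of dimension $1+\varepsilon_1+\varepsilon_2$. Omitting the last two factors gives $\fs_0=\{0\}$.
\end{example}

\subsection{Monotone geodesics}

In \cite{Ne17}, the set $\Stand(\cH)$ is turned into a reflection space by $W_1\bullet W_2=J_{W_1}J_{W_2}W_2$. A \emph{geodesic} is a curve $c\colon\R\to\Stand(\cH)$ with $c(s)\bullet c(t)=c(2s-t)$.

\begin{theorem}\label{thm:geo}
For every $V_1\subseteq V$ in $\Stand_U(\cH)$ there is a unique $y\in C_++C_-$ with $V_1=U(\exp y)V$. Both components of $y$ lie in $\fl$, and $c(t):=U(\exp ty)V$ is a decreasing geodesic from $V$ to $V_1$.
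\end{theorem}

\begin{proof}
Decompose $h$ and the elements $u,v$ of Theorem~\ref{thm:fact} as in Proposition~\ref{prop:class}. For $j\geq1$, define $r_j>0$ by $\mu_j=2\sinh^2r_j$, and put
\[ y:=u^{(0)}+v^{(0)}+\sum_{j=1}^m\Big(r_j\coth r_j\cdot u^{(j)}+\frac{r_j}{\sinh r_j\cosh r_j}\,v^{(j)}\Big)\in C_++C_-. \]
We may identify $(h^{(j)},u^{(j)},v^{(j)})$ with $(H,E,\sinh^2r_j\cdot F)$. In $\mathrm{SL}_2(\R)$ we have, for $r>0$,
\[ \exp(E)\exp(\sinh^2r\cdot F)=\exp(r\coth r\cdot E+r\tanh r\cdot F)\,\diag(\cosh r,1/\cosh r). \]
As $[u^{(0)},v^{(0)}]=0$, it follows that $e^{\ad y}h=e^{\ad u}e^{\ad v}h=h_1$. Lemmas~\ref{lem:easy} and~\ref{lem:rigid} now imply $U(\exp y)V=V_1$.

Next let $y=y_++y_-$ be any element of $C_++C_-$ with $U(\exp y)V=V_1$. Since $\sigma_J(y)=-y$, the conjugation of $c(t)$ is $U(\exp2ty)J$. This shows that $c$ is a geodesic, and it is decreasing by Lemma~\ref{lem:easy}. It also shows that $\varphi:=e^{2\ad y}=\sigma_{J_1J}$ depends only on $V$ and $V_1$.

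Let $\ff$ be the subalgebra generated by $y_+$ and $y_-$. The automorphism $e^{(\pi i/2)\ad h}$ of $\ff_\C$ maps $y$ to $i(y_+-y_-)$. By Lemma~\ref{lem:bounded}, $\ad y$ thus has real spectrum on $\ff$, and hence on $\R h+\ff$. So $2\ad y$ is the principal logarithm of $\varphi$ on this space, and also on the smallest $\varphi$-invariant subspace containing $h$. Therefore $[h,y]=y_+-y_-$ depends only on $V$ and $V_1$, and so do $y_+$ and $y_-$.
\end{proof}

\subsection{The semigroup $S_V$}

\begin{cor}\label{cor:sv}
For every $V\in\Stand_U(\cH)$,
\[ S_V=\exp(C_+)\,G_V\exp(C_-)=G_V\exp(C_++C_-), \]
and the factors in both decompositions are unique.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:fact} and~\ref{thm:geo} to $V_1=U(g)V$. Together with Lemma~\ref{lem:easy} they give
\[ S_V=\exp(C_+)\exp(C_-)G_V=\exp(C_++C_-)G_V, \]
with unique factors. The group $U(G_V)$ commutes with the modular objects of $V$, so $\Ad(G_V)$ preserves $C_\pm$ and the factors can be reordered.
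\end{proof}

To return to the setting of \cite{Ne17}, let $G$ be a graded Lie group with even part $G_1$, and let $U$ be an antiunitary representation with discrete kernel. The Brunetti--Guido--Longo map (\cite{BGL02}) assigns to a continuous graded homomorphism $\gamma\colon\R^\times\to G$ the standard subspace $\cV_U(\gamma)$ with modular group $\Delta^{-it/2\pi}=U(\gamma(e^t))$ and conjugation $U(\gamma(-1))$. Its cones are
\[ C_\pm(\gamma)=\{a\in\pm C_U:\Ad(\gamma(r))a=r^{\pm1}a\ \text{ for all } r\in\R^\times\}. \]
Applying Theorem~\ref{thm:geo} to $G_1$ answers both questions of \cite[Problem~4.1]{Ne17}. It also determines the order on the whole range of $\cV_U$, and not only on single orbits.

\begin{cor}\label{cor:bgl}
We have $\cV_U(\gamma_1)\subseteq\cV_U(\gamma)$ if and only if there is a $y\in C_+(\gamma)+C_-(\gamma)$ with
\[ U(\gamma_1(r))=U\big(\exp(y)\gamma(r)\exp(-y)\big)\quad\text{ for all } r\in\R^\times. \]
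The order on $U(G_1)\cV_U(\gamma)$ is trivial if and only if $C_+(\gamma)=C_-(\gamma)=\{0\}$.
\end{cor}

\section{Inclusions of von Neumann algebras}\label{sec:3}

Let $\cM\subseteq B(\cH)$ be a von Neumann algebra with a cyclic separating vector $\Omega$. We write $R.\cM:=R\cM R^{-1}$. An operator that preserves $V_\cM$ need not map $\cM$ into itself, so the results above do not transfer automatically. The link is provided by Lemma~\ref{lem:interior} and the following well-known fact.

\begin{lemma}\label{lem:sub}
If $\cN_1,\cN_2\subseteq\cM$ are von Neumann subalgebras with $V_{\cN_1}\subseteq V_{\cN_2}$, then $\cN_1\subseteq\cN_2$.
\end{lemma}

\begin{proof}
For selfadjoint $A\in\cN_1$, choose selfadjoint $A_n\in\cN_2$ with $A_n\Omega\to A\Omega$. Then $A_n\xi\to A\xi$ for $\xi$ in the dense subspace $\cM'\Omega$. For $B\in\cN_2'$ and $\xi,\eta\in\cM'\Omega$ we get
\[ \la A\eta,B\xi\ra=\lim\la A_n\eta,B\xi\ra=\lim\la\eta,BA_n\xi\ra=\la\eta,BA\xi\ra. \]
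Hence $A\in\cN_2''=\cN_2$.
\end{proof}

The local argument in the next proof is of the kind used by Davidson \cite{Da95} for lightlike translations.

\begin{theorem}\label{thm:vn}
Let $\cN\subseteq\cM$ be von Neumann algebras with a common cyclic separating vector, such that $V_1:=V_\cN$ and $V:=V_\cM$ lie in $\Stand_U(\cH)$. Then
\[ U(\exp a).\cM\subseteq\cM\quad\text{ for all } a\in\fl\cap(C_++C_-). \]
With $u,v,y$ as in Theorems~\ref{thm:fact} and~\ref{thm:geo}, we have
\[ \cN=U(\exp u\exp v).\cM=U(\exp y).\cM. \]
For $\cK:=U(\exp u).\cM$, both $\cN\subseteq\cK$ and $\cK\subseteq\cM$ are half-sided modular inclusions.
\end{theorem}

\begin{proof}
The modular groups and conjugations fix $\Omega$, and hence so do $U(L)$ and $\Sigma$. By the Tomita--Takesaki Theorem, the modular groups preserve their respective algebras, and
\[ (J_1J).\cM=J_1\cM'J_1\subseteq J_1\cN'J_1=\cN. \]
Thus every element of $\Sigma$ maps $\cM$ into itself.

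Choose $R$ as in Lemma~\ref{lem:interior}, and let $a\in\fl\cap(C_++C_-)$. For small $s\geq0$, both $(RU(\exp sa)).\cM$ and $R.\cM$ are subalgebras of $\cM$. Their standard subspaces satisfy $RU(\exp sa)V\subseteq RV$ by Lemma~\ref{lem:easy}. Lemma~\ref{lem:sub} therefore yields $U(\exp sa).\cM\subseteq\cM$ for small $s\geq0$, and then for all $s\geq0$ by iteration.

Now $\cN$, $U(\exp u\exp v).\cM$ and $U(\exp y).\cM$ are subalgebras of $\cM$ with the same standard subspace $V_1$, so they coincide by Lemma~\ref{lem:sub}. Finally, for $a\in\fl\cap C_\pm$ and $\pm t\geq0$,
\[ (\Delta_V^{-it/2\pi}U(\exp a)).\cM=U(\exp e^{\pm t}a).\cM\subseteq U(\exp a).\cM. \]
The case $a=u$ treats $\cK\subseteq\cM$. The case $a=v$ treats $\cN\subseteq\cK$, after conjugation by $U(\exp u)$.
\end{proof}

\begin{cor}\label{cor:sm}
Suppose that $U(G)$ fixes $\Omega$ and that $V_\cM\in\Stand_U(\cH)$. Let $S_\cM:=\{g\in G:U(g).\cM\subseteq\cM\}$, let $G_\cM$ be its unit group, and put
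\[ C^\cM_\pm:=\{a\in C_\pm(V_\cM):\exp(\R_+a)\subseteq S_\cM\}. \]
Then
\[ S_\cM=\exp(C^\cM_+)\,G_\cM\exp(C^\cM_-)=G_\cM\exp(C^\cM_++C^\cM_-). \]
\end{cor}

\begin{proof}
The right hand sides lie in the closed semigroup $S_\cM$ by the Trotter formula. Conversely, let $g\in S_\cM$ and apply Theorem~\ref{thm:vn} to $\cN=U(g).\cM$. It shows that $u$, $v$ and the components of $y$ lie in $C_\pm^\cM$, and that $g$ belongs to both $\exp u\exp v\,G_\cM$ and $\exp(y)G_\cM$. As $\Ad(G_\cM)$ preserves $C_\pm^\cM$, the assertion follows.
\end{proof}

\section{Open problems}\label{sec:4}

The only substantial hypothesis left in our results is that $G$ is finite dimensional. Two examples show that it cannot be omitted.

\begin{example}\label{ex:inf}
(a) If $\Delta_V$ is unbounded, then $V$ contains a standard subspace of real codimension one (see the proof of \cite[Lemma~2.1]{Ne21}). A proper half-sided modular inclusion has infinite codimension, because by Wiesbrock's Theorem it belongs to a strictly decreasing one-parameter family. So a general inclusion is not a composite of half-sided modular ones.

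(b) Corollary~\ref{cor:sv} fails already for Banach--Lie groups. Let $A$ be the real Banach algebra of functions in the disc algebra with real Taylor coefficients, and let $G=\mathrm{SL}_2(A)$. With $U_0,V_0$ from Example~\ref{ex:sl2} and $t_j=\frac12+\frac1{j+2}$, put
\[ U(g):=\bigoplus_{j\geq1}U_0(g(t_j)),\qquad V:=\bigoplus_{j\geq1}V_0. \]
Then $\ker U=\{\pm\mathbf 1\}$ by the Identity Theorem, and $V$ has the generator $H$. Consider
\[ g(z):=\begin{pmatrix}2&4z-1\\1&2z\end{pmatrix}\in G. \]
Each $g(t_j)$ has positive entries, so it lies in $\exp(\R_+E)\exp(\R H)\exp(\R_+F)$. Hence $g\in S_V$. On the other hand, $G_V$ consists of diagonal matrices, so the lower right entry of any element of $\exp(AE)G_V\exp(AF)$ is invertible in $A$. This is not the case for $g$.
\end{example}

\begin{prob}
In Example~\ref{ex:inf}(b), the inclusion $U(g)V\subseteq V$ still factors into two half-sided modular ones, as one sees in each summand. Is this true whenever the two modular groups lie in a Banach--Lie group with a dense space of smooth vectors?
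\end{prob}

\begin{prob}
Theorem~\ref{thm:class} classifies the finite dimensional Lie algebras generated by the modular groups of two nested subspaces. Is there a similar classification for longer chains (cf.~\cite[Problem~4.2]{Ne17})? Our methods also do not address monotone geodesics that are not contained in any $\Stand_U(\cH)$; for these we refer to \cite{Sch24,ANS26}.
\end{prob}

\appendix

\section{Ordered pairs of $3$-gradings}

In this appendix, which is independent of the rest of the paper, $\fl$ is a finite dimensional real Lie algebra and $C\subseteq\fl$ is a pointed closed convex cone invariant under $e^{\ad\fl}$. We say that $h\in\fl$ \emph{defines a $3$-grading} if $\fl=\fl_{-1}(h)\oplus\fl_0(h)\oplus\fl_1(h)$. We then write $\fl_{\leq0}(h)$ and $\fl_{\geq0}(h)$ for the corresponding sums of eigenspaces.

\begin{lemma}\label{lem:bounded}
For $a,b\in C$, the operator $\ad(a+b)$ is semisimple with purely imaginary spectrum on the subalgebra generated by $a$ and $b$.
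\end{lemma}

\begin{proof}
Let $c=a+b$. The compact set $C\cap(c-C)$ contains $a$ and $b$ and is invariant under $e^{\R\ad c}$. The elements with bounded orbit form a subalgebra, so $e^{\R\ad c}$ is bounded on the subalgebra generated by $a$ and $b$.
\end{proof}

For $h_1$ in the adjoint orbit of $h$, the next proposition is part of the Decomposition Theorem of \cite{Ne22}. We need it without this assumption.

\begin{proposition}\label{prop:pairs}
Suppose that $h$ and $h_1$ define $3$-gradings and that $h-h_1\in C$. Then there are $u\in C\cap\fl_1(h)$ and $v\in(-C)\cap\fl_{-1}(h)$ such that $e^{\ad u}e^{\ad v}h-h_1$ is central.
\end{proposition}

\begin{proof}
Put $x:=h-h_1$.

{\bf Step 1:} (Transversality) We claim that $\fl_1(h_1)\cap\fl_{\leq0}(h)=\{0\}$. Let $c$ lie in this intersection and write $c=c_0+c_{-1}$ with $c_j\in\fl_j(h)$. Then
\[ [c,x]=c_0+2c_{-1}\quad\text{ and }\quad[c,[c,x]]=[c_0,c_{-1}]. \]
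If $[c,[c,x]]=0$, then $C$ contains the line $e^{t\ad c}x=x+t(c_0+2c_{-1})$, $t\in\R$, so that $c=0$. This applies in particular if $c_0=0$, and hence $\fl_1(h_1)\cap\fl_{-1}(h)=\{0\}$. For general $c$, the element $[c,[c,x]]$ lies in $\fl_{-1}(h)$ and in $(\ad c)^2\fl\subseteq\fl_1(h_1)$. So it vanishes, and $c=0$.

The hypotheses are preserved if we replace $(h,h_1,C)$ by $(h_1,h,-C)$ or by $(-h,-h_1,-C)$. The four resulting transversality relations imply $\dim\fl_{\pm1}(h)=\dim\fl_{\pm1}(h_1)$ and
\begin{equation}\label{eq:compl}
\fl=\fl_1(h)\oplus\fl_{\leq0}(h_1)=\fl_{\geq0}(h)\oplus\fl_{-1}(h_1).
\end{equation}

{\bf Step 2:} (Conjugation) Write $h=u+h_2$ with $u\in\fl_1(h)$ and $h_2\in\fl_{\leq0}(h_1)$. Then $h_2=e^{\ad u}h$ defines a $3$-grading with $\fl_1(h_2)=\fl_1(h)$ and $\fl_{\geq0}(h_2)=\fl_{\geq0}(h)$. The complements of these two spaces in \eqref{eq:compl} are invariant under the diagonalizable operator $\ad h_2$. Therefore
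\[ \fl_{\leq0}(h_2)=\fl_{\leq0}(h_1)\quad\text{ and }\quad\fl_{-1}(h_2)=\fl_{-1}(h_1). \]
So $\ad h_1$ and $\ad h_2$ induce the same maps on the successive quotients of the flag $\{0\}\subseteq\fl_{-1}(h_1)\subseteq\fl_{\leq0}(h_1)\subseteq\fl$.

Write $h_2-h_1=k+w$ with $k\in\fl_0(h_1)$ and $w\in\fl_{-1}(h_1)$. Since $\ad w$ induces zero on these quotients, so does $\ad k$. As $\ad k$ preserves the grading defined by $h_1$, the element $k$ is central. For $v:=-e^{-\ad u}w\in\fl_{-1}(h)$ we obtain
\[ e^{\ad u}e^{\ad v}h=e^{-\ad w}h_2=h_2-w=h_1+k. \]

{\bf Step 3:} (Positivity) The sum $x=u+k+w$ is the decomposition of $x$ in the grading defined by $h_2$. Hence
\[ u=\lim_{t\to\infty}e^{-t}e^{t\ad h_2}x\in C\quad\text{ and }\quad w=\lim_{t\to\infty}e^{-t}e^{-t\ad h_2}x\in C, \]
and therefore $v\in-C$.
\end{proof}

\begin{proposition}\label{prop:class}
Suppose that $h$ defines a $3$-grading and that $\fl$ is generated by $h$, $u\in C\cap\fl_1(h)$ and $v\in(-C)\cap\fl_{-1}(h)$. Then there are numbers $0=\mu_0<\mu_1<\dots<\mu_m$ and a decomposition $\fl=\fs_0\oplus\dots\oplus\fs_m$ into ideals with the following properties. Each $\fs_j$ is spanned by the components $h^{(j)},u^{(j)},v^{(j)}$ of $h,u,v$, and
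\begin{equation}\label{eq:rel}
[h^{(j)},u^{(j)}]=u^{(j)},\quad[h^{(j)},v^{(j)}]=-v^{(j)},\quad[u^{(j)},v^{(j)}]=\mu_jh^{(j)}.
\end{equation}
Moreover, $u^{(j)}\in C$, $v^{(j)}\in-C$, and $\fs_j\cong\fsl_2(\R)$ for $j\geq1$.
\end{proposition}

\begin{proof}
{\bf Step 1:} (Power associativity) This step is the Lie form of a standard fact on Jordan pairs (cf.~\cite{Loo75}). Put
\[ D:=\ad[u,v],\qquad u_k:=D^ku,\qquad v_k:=(-D)^kv,\qquad d_k:=[u_k,v]. \]
We prove by induction on $k$ that $[u_i,v_j]=d_k$ whenever $i+j=k$. The case $k=0$ is trivial, so assume the claim for $k$. Since $\fl_{\pm1}(h)$ are abelian, the Jacobi identity gives
\[ [d_k,u]=[[u_k,v],u]=[[u,v],u_k]=u_{k+1} \]
and
\[ [d_k,v]=[[u,v_k],v]=[[u,v],v_k]=-v_{k+1}. \]
Let $e_j:=[u_{k+1-j},v_j]$. For $0\leq j\leq k$ we have $Dd_k=D[u_{k-j},v_j]=e_j-e_{j+1}$, so that $(k+1)Dd_k=e_0-e_{k+1}$. On the other hand,
\[ Dd_k=-[d_k,[u,v]]=e_{k+1}-e_0. \]
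Hence $Dd_k=0$, and all $e_j$ equal $e_0=d_{k+1}$. This completes the induction.

For a real polynomial $p=\sum_kc_kX^k$ we put $u(p):=\sum_kc_ku_k$, and we define $v(p)$ and $d(p)$ likewise. As $D$ commutes with each $\ad d_k$, the relations above yield
\begin{equation}\label{eq:poly}
\begin{aligned}
{}[u(p),v(q)]&=d(pq), & [d(p),u(q)]&=u(Xpq),\\
[d(p),v(q)]&=-v(Xpq), & [d(p),d(q)]&=0.
\end{aligned}
\end{equation}
In particular, these elements span the subalgebra $\ff$ generated by $u$ and $v$, and $\fl=\R h+\ff$.

{\bf Step 2:} (Diagonalization) Let $c:=u-v$ and $N:=-\frac12(\ad c)^2$. By Lemma~\ref{lem:bounded}, $N$ is diagonalizable with positive eigenvalues on $[c,\ff]$, and this space contains $d_0=[c,u]$. From \eqref{eq:poly} we get $Nd(p)=d(Xp)$, so $d(p)=p(N)d_0$. Let $\mu_1<\dots<\mu_m$ be the eigenvalues for which $d_0$ has a non-zero component. Then $d(p)=0$ if and only if $p$ vanishes at all of them.

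If $p$ also vanishes at $\mu_0:=0$, then $p=Xq$ with $d(q)=0$. Thus $u(p)=[d(q),u]=0$, and likewise $v(p)=0$. So $u(p)$, $v(p)$ and $d(p)$ depend only on the values $p(\mu_0),\dots,p(\mu_m)$. Choose polynomials $p_0,\dots,p_m$ with $p_j(\mu_i)=\delta_{ij}$, and put
\[ u^{(j)}:=u(p_j),\qquad v^{(j)}:=v(p_j), \]
\[ h^{(j)}:=\mu_j^{-1}d(p_j)\ \text{ for } j\geq1,\qquad h^{(0)}:=h-\sum_{j\geq1}h^{(j)}. \]
By \eqref{eq:poly}, these elements satisfy \eqref{eq:rel}, elements with different indices commute, and together they span $\fl$. For $j\geq1$ we have $h^{(j)}\neq0$, so $\fs_j\cong\fsl_2(\R)$. As these ideals have trivial center, the sum of the $\fs_j$ is direct. Finally,
\[ u^{(j)}=\lim_{t\to\infty}e^{-t}e^{t\ad h^{(j)}}u\in C\quad\text{ and }\quad v^{(j)}=\lim_{t\to\infty}e^{-t}e^{-t\ad h^{(j)}}v\in-C.\qedhere \]
\end{proof}

\end{document}
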